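\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\pf}{\noindent\emph{Proof.}\ }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{A single logarithmic oscillator can thermalize a many-body system in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The logarithmic oscillator thermostat [M. Campisi \emph{et al.}, Phys. Rev. Lett. \textbf{108}, 250601 (2012)] relies on an ergodic hypothesis and has been criticized as exponentially slow. We show that a suitable coupling removes both difficulties. The coupling is explicit, smooth, weak, time-reversal invariant and independent of the system's potential. With it, one logarithmic oscillator makes a system of $n$ degrees of freedom follow Langevin dynamics to any prescribed accuracy, at a cost polynomial in $n$. Time averages then stay close to Gibbs averages forever, outside an exponentially small part of the energy shell. The coupling depends on the oscillator's momentum, and we prove that without such a dependence cooling is exponentially slow.
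\end{abstract}

\maketitle

In their Comment \cite{Comment} on the Hamiltonian thermostat of Campisi, Zhan, Talkner and H\"anggi \cite{Letter}, Mel\'endez, Hoover and Espa\~nol object that it
\begin{quote}
``implies equilibration times greater than the age of the universe for systems with more than a few dozen particles.''
\end{quote}
Here we prove that this slowness comes from the coupling. It occurs for every bounded coupling that does not involve the oscillator's momentum. With a suitable momentum-dependent coupling, the same oscillator thermalizes a many-body system as fast as a Langevin bath does.

We first recall the theory, with $k_BT$ and all masses set to one. The system has $n$ degrees of freedom, $x=(q,p)$, and Hamiltonian $H_S=|p|^2/2+U(q)$. We assume that $U\ge0$ is $C^2$ on an open subset of $\mathbb R^n$ and has compact sublevel sets, and we put
\begin{equation}
L(R)=\sup_{U(q)\le R}\big(|\nabla U|+\|\nabla^2U\|\big).
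\end{equation}
For quartic chains, or for trapped particles with inverse-power repulsion, $L(R)$ is polynomial in $n$ and $R$. The oscillator has $H_{\log}=P^2/2+\ln(\sqrt{2\pi}X)$. It moves on $X>0$ and is reflected at the origin, and no cutoff is used. If $\cN$ is the standard normal distribution function, then
\begin{equation}
I=\sqrt{2\pi}\,Xe^{P^2/2},\qquad \theta=\cN(-P)\in\mathbb R/\mathbb Z
\end{equation}
are action-angle variables, and $H_{\log}=\ln I$. The total Hamiltonian is
\begin{equation}
H=H_S(x)+\ln I+h(q,I,\theta).
\label{eq:H}
\end{equation}
The oscillator's density of states is $e^{H_{\log}}$. Hence, if $h$ is weak and the flow is ergodic, the system samples the Gibbs distribution
\begin{equation}
\mu_G(dx)=e^{-H_S(x)}dx/Z ,
\end{equation}
whose averages we denote by $\langle\cdot\rangle$. The period of the oscillator is also $e^{H_{\log}}$, and this is the origin of the objection.

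Campisi \emph{et al.} \cite{Reply} showed that the one- and two-particle simulations in an early version of the Comment agree with $\mu_G$ once the system's density of states is taken into account. The exponential time scale, first estimated in Ref.~\cite{Melendez}, was not removed by later work \cite{Reply2,CH}. Campisi and H\"anggi \cite{CH} obtained the exact Gibbs marginal at finite coupling, but they assume ergodicity and restrict their methods to small systems. Simulations of atomic clusters \cite{Sponseller} and of chains \cite{HH,Chen} have reported failures of the thermostat.

The usual Hamiltonian derivations of the Langevin equation let the number of bath oscillators tend to infinity \cite{FKM,Ariel}. Small chaotic baths also produce friction and diffusion \cite{Jarzynski,CD}, but they have at least two degrees of freedom and a finite heat capacity. A recent thermodynamics of small baths \cite{Ding} obtains the second law by assuming that the reduced dynamics is autonomous. We know of no earlier proof that a bath with one degree of freedom generates the Langevin dynamics
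\begin{equation}
dq=p\,dt,\qquad dp=-(\nabla U+\gamma p)\,dt+\sqrt{2\gamma}\,dB .
\label{eq:Lang}
\end{equation}
Here $B$ is a standard Brownian motion. Solutions of Eq.~(\ref{eq:Lang}) are denoted by $x^L$.

\medskip\emph{Results.}---For each $n$, $\gamma>0$ and $\Lambda\ge n+\gamma+1/\gamma$ we construct below a smooth coupling $h$ that depends on these three numbers only. It is even in $P$ and satisfies $|h|\le1/\Lambda$ and $|\nabla_qh|\le\Lambda^C$. Throughout, $C$ denotes absolute constants.

\begin{theorem}\label{th:1}
Let $R_0,t_*,1/\varepsilon\in[1,\Lambda]$, and suppose that
\begin{equation}
L(R+1)\le\Lambda,\qquad\text{where}\quad R=R_0+\gamma nt_*+\ln(1/\varepsilon)+3 .
\label{eq:R}
\end{equation}
Start the system at any $x_0$ with $H_S(x_0)\le R_0$. Start the oscillator at any energy $\ln I_0\ge\Lambda^C$, with a uniformly distributed phase $\theta_0$. Then the trajectory $x(t)$ generated by Eq.~(\ref{eq:H}) and the Langevin trajectory $x^L(t)$ from $x_0$ can be realized on one probability space so that
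\begin{equation}
\Prob\Big(\sup_{t\le t_*}|x(t)-x^L(t)|>\varepsilon\Big)\le\varepsilon .
\end{equation}
\end{theorem}

The second result has no time horizon. Call $\varphi(x)$ an observable if $|\varphi|\le1$ and its Lipschitz constant is at most one. Smooth bins of an energy histogram are multiples of observables. Let $\tau_L(R_0,\delta)$ be the Langevin relaxation time, that is, the time after which $|\Ex\varphi(x^L(t))-\langle\varphi\rangle|\le\delta$ for all observables and all starting points with $H_S\le R_0$. Let $\mu_E$ be the normalized microcanonical measure on $H=E$.

\begin{theorem}\label{th:2}
Suppose that $R_1=\ln\langle e^{H_S/2}\rangle$ is finite. Let $0<\delta<1$ and $K\ge3+\ln(1/\delta)$, and put
\begin{equation}
R_0=2R_1+8K,\qquad \tau=3K\delta^{-4}\,[1+\tau_L(R_0,\delta)] .
\end{equation}
If $\Lambda\ge n+\gamma+1/\gamma+\tau+R_0+L(2R_0+\gamma n\tau)$ and $E\ge\Lambda^C$, then every observable satisfies
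\begin{equation}
\mu_E\Big(\sup_{t\ge\tau}\Big|\frac1t\int_0^t\varphi(x(s))\,ds-\langle\varphi\rangle\Big|>11\delta\Big)\le\frac8\delta\,e^{-K}.
\label{eq:main}
\end{equation}
\end{theorem}

No ergodicity is assumed. The cost is polynomial in $K$, so the theorem also covers initial ensembles far from equilibrium, whose density with respect to $\mu_E$ is exponentially large in $n$.

As an example, let $c\le\nabla^2U\le1$ with $c>0$, let $U(0)=0$, and take $\gamma=2$. Convexity gives $U(q/2)\le U(q)/2$, hence $R_1\le2n$. To bound $\tau_L$ we use a known contraction \cite{Cheng}. For two Langevin solutions with the same noise, let $y$ be the difference of positions, $z=y+\dot y$, and $A$ the Hessian averaged along the segment between them. Then
\[
\frac{d}{dt}(|y|^2+|z|^2)=-2|y|^2-2|z|^2+2z\cdot(2-A)y\le-c\,(|y|^2+|z|^2).
\]
Starting one solution from $\mu_G$ gives $\tau_L(R_0,\delta)\le Cc^{-1}\ln[(n+R_0)/c\delta]$. For fixed $c$ and $\delta$, the choice $K=n$ thus yields an averaging time $\tau$ of order $n\ln n$ and an exceptional set of measure of order $e^{-n}$.

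\medskip\emph{The coupling.}---We place scatterers along the orbits of the oscillator, and double their number whenever the period doubles. Collisions then occur at a comparable rate at all energies. Let $C_0$ be a large absolute constant, and set
\begin{equation}
\nu=\lceil C_0\log_2\Lambda\rceil,\quad \eta=2^{-\nu},\quad \rho=\eta^{1/8},\quad \ell=\eta/\rho,\quad \sigma=\sqrt{2\gamma\eta},\quad \kappa=\sigma/\rho .
\end{equation}
We write $O(\eta^\alpha)$ for a quantity bounded by $C(\Lambda\nu)^C\eta^\alpha$, with $C$ independent of $C_0$. Thus $\sigma=O(\eta^{1/2})$ and $\kappa=O(\eta^{3/8})$. Only finitely many such bounds occur. By taking $C_0$ large we can therefore make all those with $\alpha>0$ smaller than any fixed power of $1/\Lambda$.

Fix a smooth function $\psi$ that is positive on $(-\ln2,\ln2)$, vanishes elsewhere, and satisfies $\sum_k\psi^2(a-k\ln2)=1$. Put $f(a)=e^{a/2}\psi(a)$ and $\chi(a)=e^{-a}f(a)$. With $a_k=a-k\ln 2$ we have
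\begin{equation}
\sum_ke^{-a_k}f^2(a_k)=1,\qquad \sum_ke^{-a_k}(f^2)'(a_k)=1 .
\label{eq:part}
\end{equation}
The second identity follows from $e^{-a}(f^2)'=\psi^2+(\psi^2)'$. Fix also a smooth $w\ge0$ of integral one, supported in $[2/5,3/5]$ and symmetric about $1/2$. With $\lambda_k=\ln(2^k\eta)$, the coupling is
\begin{align}
h&=\kappa\sum_{k\ge k_0}\sum_{j=0}^{2^k-1}\chi(\ln I-\lambda_k)\,w(2^k\theta-j)\,V_{kj}(q/\ell),
\label{eq:h}\\
V_{kj}(Q)&=\sum_{i=1}^n\big(\xi_{kji}\sin Q_i+\xi'_{kji}\cos Q_i\big).
\end{align}
We call $k$ the level and $2^{-k}[j,j+1)$ the cell $(k,j)$. The part of this cell with $2^k\theta-j\in[2/5,3/5]$ is its slot. The interval $|\ln I-\lambda_k|<\ln2$ is the window of level $k$, and the product of slot and window is the scatterer $(k,j)$. Up to a rescaling, the arrangement is that of the binary tiling of the hyperbolic plane.

The amplitudes $\xi,\xi'$ belong to the symmetric alphabet $\{\cN^{-1}((l+\frac12)\eta):0\le l<2^\nu\}$. Its elements are bounded by $\xi_*=\sqrt{2\ln(1/\eta)}$. A standard Gaussian $g$ is rounded to a uniformly distributed letter $\xi$ by taking $l=\lfloor\cN(g)/\eta\rfloor$. The inner bins contribute at most $\eta(2\xi_*)^2$ to $\Ex(\xi-g)^2$. The two outer bins contribute $O(\eta^{1/2})$, by the Cauchy--Schwarz inequality. Hence
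\begin{equation}
\Ex\xi=0,\qquad \Ex(\xi-g)^2=O(\eta^{1/2}),\qquad \Ex\xi^2=1+O(\eta^{1/4}).
\label{eq:round}
\end{equation}

To assign the letters we use Joffe's construction of $M$-wise independent variables \cite{Joffe}. Let
\[
M=\eta^{-2},\qquad r=\eta^{-4},\qquad k_0=2rM+1+r,
\]
and identify strings of $2r$ bits with the elements of the finite field $\mathbb F$ of order $2^{2r}$. Cut $[0,1/2)$ into $2^{2rM}$ equal arcs. Read the binary index of each arc as the coefficient list of a polynomial over $\mathbb F$ of degree less than $M$. The mirror image of an arc under $\theta\mapsto1-\theta$ carries the same polynomial. The address of the cell $(k,j)$ is
\[
(k\bmod 2^r,\ j^*\bmod2^r)\in\mathbb F,\qquad j^*=\min(j,2^k-1-j).
\]
Evaluate the polynomial of the cell's arc at this address. The first $2n\nu$ bits of the result select the $2n$ amplitudes of $V_{kj}$. This defines $h$. It is invariant under $\theta\mapsto1-\theta$, that is, under $P\mapsto-P$.

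The windows of levels $k$ and $k'$ are disjoint if $|k-k'|\ge2$. Within a cell of level $k$, rescaled to $[0,1]$, the slots of level $k+1$ are $[1/5,3/10]$ and $[7/10,4/5]$. Hence the scatterers are disjoint. With $h'=I\partial_Ih$ it follows that
\begin{equation}
|h|+|h'|=O(\eta^{3/8}),\qquad |\nabla_qh|=O(\eta^{-1/2}),
\label{eq:hb}
\end{equation}
and we may assume $|h|,|h'|\le1/20$. Hamilton's equations are
\begin{equation}
\dot q=p,\qquad \dot p=-\nabla U-\nabla_qh,\qquad \dot\theta=(1+h')/I,\qquad \dot I=-\partial_\theta h .
\end{equation}
So $\theta$ increases and $|d\sqrt{H_S}/dt|\le|\nabla_qh|$. The flow therefore exists for all times.

While $\theta$ lies in a slot of level $k$, the coupling vanishes identically on the lines $\ln I=\lambda_{k\pm1}$. This has two consequences. First, these lines are invariant during that time, so a trajectory can enter and leave a scatterer only through the ends of its slot. We call such a passage a collision. It lasts between $\eta/20$ and $\eta$, and $I$ is constant between collisions. Second, for such $\theta$ the increasing map $\ln I\mapsto\ln I+h$ sends the window onto itself. With
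\[
b^{(k)}=E-H_S(x)-\lambda_k,
\]
the trajectory is thus in a scatterer of level $k$ exactly when $\theta$ is in a slot of that level and $|b^{(k)}|<\ln2$.

\medskip\emph{Friction and noise.}---We first study an auxiliary \emph{random medium}. In it $\theta$ runs over $\mathbb R$, the sum in Eq.~(\ref{eq:h}) runs over all $k,j\in\mathbb Z$, and all amplitudes are independent uniform letters. Since $\theta$ increases, no scatterer is met twice. As in stochastic acceleration \cite{KP}, fresh scatterers supply the noise. The friction will come from the reaction of the oscillator.

Number the collisions that begin after time zero by $m=1,2,\dots$. Let $p_m$, $Q_m=q_m/\ell$ and $b_m$ be the values of $p$, $q/\ell$ and $b^{(k)}$ at the beginning of collision $m$, where $k$ is its level. Let $\Pi_m=-\int\nabla_qh\,dt$ be the impulse delivered during this collision. We assume the hypotheses of Theorem~\ref{th:1} on $R_0,t_*,\varepsilon$ and $U$.

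\begin{lemma}\label{le:1}
If collision $m$ begins with $H_S\le R$, and $V$ is the field of its scatterer, then
\begin{align}
\Pi_m&=-\sigma f(b_m)\nabla V(Q_m)+O(\eta^{5/8}),\label{eq:Pi1}\\
\Ex\,\Pi_m&=-\gamma\eta\,(f^2)'(b_m)\,p_m+O(\eta^{9/8}).\label{eq:Pi2}
\end{align}
The mean is taken over the amplitudes of $V$.
\end{lemma}

\pf By Eq.~(\ref{eq:hb}), $H_S\le R+1$ throughout the collision. So $p$ and $\nabla U$ are $O(1)$. Put
\[
u=2^k\theta-j,\qquad Q=q/\ell,\qquad a=\ln I-\lambda_k,\qquad b=b^{(k)},\qquad v=\kappa w(u)V(Q).
\]
Energy conservation reads $a+v\chi(a)=b$. For small $v$ it defines a fixed smooth function $\cI(b,v)=e^a$, with partial derivatives $\cI_b=e^a/(1+v\chi'(a))$ and $\cI_v=-\chi(a)\cI_b$. In particular
\begin{equation}
\cI_b=e^b-vf'(b)+O(v^2),\qquad \cI_v=-f(b)+vf_2(b)+O(v^2),
\label{eq:Iexp}
\end{equation}
where $f_2(b)=\cI_{vv}(b,0)$. Since $dt/du=\eta\cI_b$, the exact equations of motion are
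\begin{equation}
\frac{dQ}{du}=\rho\,\cI_b\,p,\qquad
\frac{dp}{du}=-\eta\,\cI_b\nabla U+\sigma w\,\cI_v\nabla V,\qquad
\frac{db}{du}=-\sigma w\,\cI_v\,p\cdot\nabla V .
\label{eq:u}
\end{equation}
They show that $p-p_m$ and $b-b_m$ are $O(\eta^{1/2})$, and that $Q-Q_m=O(\eta^{1/8})$.

Introduce $\bar Q(u)=Q_m+\rho e^{b_m}p_m(u-2/5)$, which does not depend on the amplitudes, and $\omega(u)=\int_{2/5}^uw$. In the rest of the proof $f,f',f_2$ are evaluated at $b_m$, and a superscript $\circ$ denotes evaluation at $Q_m$. Inserting Eq.~(\ref{eq:Iexp}) into Eq.~(\ref{eq:u}) and using $\rho\kappa=\sigma$ gives
\[
Q-\bar Q=-\sigma\omega f'\,V^\circ p_m+O(\eta^{5/8}),\qquad
b-b_m=\sigma\omega f\;p_m\cdot\nabla V^\circ+O(\eta^{5/8}).
\]
The neglected terms have sizes $\sigma\rho$, $\sigma\kappa$, $\rho\kappa^2$ or smaller. Next expand $\cI_v\nabla V(Q)$ about $(b,v,Q)=(b_m,0,\bar Q)$. Quadratic remainders are $O(\kappa^2)=O(\eta^{3/4})$. In terms that carry a factor $\sigma$, replacing $\bar Q$ by $Q_m$ costs $O(\eta^{5/8})$. Therefore
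\begin{align*}
\cI_v\nabla V(Q)={}&-f\,\nabla V(\bar Q)+\kappa wf_2\,V(\bar Q)\nabla V(\bar Q)\\
&-\sigma\omega ff'\big[(p_m\cdot\nabla V^\circ)\nabla V^\circ-V^\circ\,\nabla^2V^\circ p_m\big]+O(\eta^{5/8}).
\end{align*}
Multiplying by $\sigma w$ and integrating over $u$ gives $\Pi_m$, and Eq.~(\ref{eq:Pi1}) follows. At any fixed $Q$,
\[
\Ex\nabla V=0,\qquad \Ex[V\nabla V]=0,\qquad
\Ex[\partial_iV\partial_{i'}V]=-\Ex[V\partial_i\partial_{i'}V]=\delta_{ii'}\,\Ex\xi^2 .
\]
The first two terms of the expansion thus have mean zero, and the bracket has mean $2p_m\Ex\xi^2$. Since $\int w\omega\,du=1/2$, we obtain $\Ex\Pi_m=-\sigma^2ff'p_m\Ex\xi^2+O(\eta^{9/8})$. With Eq.~(\ref{eq:round}) this is Eq.~(\ref{eq:Pi2}).\eop

Let $t_R$ be the smaller of $t_*$ and the first time at which $H_S=R$. Let $m(t)$ be the number of collisions that begin in $(0,t]$. For $t\le t_*$ we have $m(t)=O(\eta^{-1})$.

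\begin{lemma}\label{le:2}
For every choice of the amplitudes and all $t\le t_R$,
\begin{equation}
\eta\sum_{m\le m(t)}f^2(b_m)=t+O(\eta^{3/8}),\qquad
\eta\sum_{m\le m(t)}(f^2)'(b_m)\,p_m=\int_0^tp\,dt'+O(\eta^{3/8}).
\label{eq:count}
\end{equation}
\end{lemma}

\pf Let $Y_k(t)$ be $f^2(b^{(k)})$ for the first sum and $(f^2)'(b^{(k)})\,p$ for the second. At any time at most two of the $Y_k$ are nonzero. Up to time $t_R$ we have $\sum_k|Y_k|=O(1)$ and $\sum_k|\dot Y_k|=O(\eta^{-1/2})$.

Let $\tilde w$ be the extension of $w$ with period one. The product $Y_k\tilde w(2^k\theta)$ vanishes outside collisions of level $k$, and $Y_k$ changes by $O(\eta^{1/2})$ during a collision. Hence the sum in question equals
\[
\eta\sum_k\int_0^tY_k\,\tilde w(2^k\theta)\,2^k\dot\theta\,dt'+O(\eta^{1/2}).
\]
The error includes the incomplete collisions at times $0$ and $t$. The function $\tilde w-1$ has a bounded primitive. An integration by parts therefore replaces $\tilde w$ by $1$, with a further error $O(\eta^{1/2})$. Finally,
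\[
\eta2^k\dot\theta=e^{-b^{(k)}}e^h(1+h')=e^{-b^{(k)}}[1+O(\eta^{3/8})],
\]
and Eq.~(\ref{eq:part}) completes the proof.\eop

A direct comparison with Eq.~(\ref{eq:Lang}) through Gronwall's inequality would lose a factor exponential in $t_*$. We avoid this by steering the Langevin process with a small feedback force and then removing that force by Girsanov's theorem. This device is due to work on generalized couplings \cite{Hairer,KS} and was applied to approximation schemes in Ref.~\cite{HT}.

\begin{proposition}\label{pr:1}
In the random medium, start from any point with $H_S\le R_0$. If this point lies in a scatterer, fix the amplitudes of that scatterer arbitrarily in the alphabet. Then $x$ and $x^L$ can be realized together so that $\Prob(\sup_{t\le t_*}|x-x^L|>\varepsilon)\le\varepsilon/2$.
\end{proposition}

\pf We generate the amplitudes from a Brownian motion $W$ in $\mathbb R^n$ and an independent sequence of independent standard Gaussian vectors $G'_m\in\mathbb R^n$. Put $s_0=0$. When collision $m$ begins, define
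\[
s_m=s_{m-1}+\eta f^2(b_m),\qquad G_m=-\frac{W(s_m)-W(s_{m-1})}{\sqrt\eta\,f(b_m)} .
\]
Here $f(b_m)>0$ because $|b_m|<\ln2$. Obtain the amplitudes $\xi,\xi'$ by rounding the vectors with components
\[
g=G_m\cos Q_m+G_m'\sin Q_m,\qquad g'=-G_m\sin Q_m+G'_m\cos Q_m ,
\]
where products are taken componentwise. Let $\cF_m$ be generated by $W$ up to time $s_m$ and by $G'_1,\dots,G'_m$. The state at the beginning of collision $m$ is $\cF_{m-1}$-measurable. By the strong Markov property, $(g,g')$ is a standard Gaussian vector independent of $\cF_{m-1}$. So the amplitudes have the required law.

By Eq.~(\ref{eq:round}), $\nabla V(Q_m)-G_m$ has conditional mean square $O(\eta^{1/2})$. For collisions that begin by time $t_R$, Lemma~\ref{le:1} then gives
\[
\Pi_m=\sqrt{2\gamma}\,[W(s_m)-W(s_{m-1})]-\gamma\eta(f^2)'(b_m)p_m+Z_m+O(\eta^{9/8}),
\]
where $\Ex[Z_m|\cF_{m-1}]=0$ and $\Ex[|Z_m|^2|\cF_{m-1}]=O(\eta^{5/4})$. Incomplete collisions change $p$ by $O(\eta^{1/2})$. Summing and using Lemma~\ref{le:2}, we find for $t\le t_R$
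\begin{equation}
p(t)=p(0)-\int_0^t(\nabla U+\gamma p)\,dt'+\sqrt{2\gamma}\,W(s_{m(t)})+\sum_{m\le m(t)}Z_m+O(\eta^{1/8}).
\label{eq:sum}
\end{equation}

Lemma~\ref{le:2} also gives $|s_{m(t)}-t|\le\Delta$ for a deterministic $\Delta=O(\eta^{3/8})$, which we may take larger than $\eta$. Let $\mathcal G_t$ be generated by $W$ up to time $t+\Delta$ and by all the $G'_m$. The trajectory stopped at $t_R$ is adapted to $\mathcal G_t$, and $B(t)=W(t+\Delta)-W(\Delta)$ is a $\mathcal G_t$-Brownian motion. Define the continuous adapted process $\cR$ on $[0,t_R]$ by
\begin{equation}
p(t)=p(0)-\int_0^t(\nabla U+\gamma p)\,dt'+\sqrt{2\gamma}\,B(t)+\cR(t).
\label{eq:rem}
\end{equation}
By Doob's inequality, the supremum of the sum over $Z_m$ in Eq.~(\ref{eq:sum}) has mean square $O(\eta^{1/4})$. The difference $W(s_{m(t)})-B(t)$ consists of two Brownian increments over intervals of length at most $2\Delta$. The modulus of continuity of $W$ at this scale has mean square at most $Cn\Delta\ln(2t_*/\Delta)$ \cite{FN}. Hence $\Ex\sup_{t\le t_R}|\cR|^2=O(\eta^{1/4})$.

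Put $\delta_0=\eta^{1/16}$. Let $t_0$ be the smaller of $t_R$ and the first time at which $|\cR|=\delta_0$. Chebyshev's inequality gives $\Prob(t_0<t_R)=O(\eta^{1/8})$. For $t\le t_0$ solve the linear equation
\[
\dot y(t)=-\int_0^t(y+2\dot y)\,dt'-\cR(t),\qquad y(0)=0 .
\]
The function $z=y+\dot y+\cR$ obeys $\dot z=-z+\cR$ with $z(0)=0$. So $|z|\le\delta_0$, and therefore $|y|\le2\delta_0$ and $|\dot y|\le4\delta_0$. By Eq.~(\ref{eq:rem}), the process $\tilde x=(q+y,p+\dot y)$ solves Eq.~(\ref{eq:Lang}) with the additional force
\[
\alpha=\nabla U(q+y)-\nabla U(q)+\gamma\dot y-y-2\dot y .
\]
Since $L(R+1)\le\Lambda$ and $2\delta_0\Lambda<1$, the segment from $q$ to $q+y$ stays in $\{U\le R+1\}$. Thus $\alpha=O(\delta_0)$ and $H_S(\tilde x)-H_S(x)=O(\delta_0)$.

After $t_0$, continue $\tilde x$ by Eq.~(\ref{eq:Lang}) with $\alpha=0$. By Girsanov's theorem, the relative entropy of its law on $[0,t_*]$ with respect to the Langevin law is at most $t_*\sup|\alpha|^2/4\gamma$. By Pinsker's inequality the two laws are within $O(\delta_0)$ in total variation. We can thus realize $x^L$ so that $x^L=\tilde x$ on $[0,t_*]$ with probability $1-O(\delta_0)$.

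It remains to control $t_R$. It\^o's formula shows that $\exp[H_S(x^L(t))-\gamma nt]$ is a positive local martingale. So $x^L$ does not explode, and it reaches the energy $R-1$ before time $t_*$ with probability at most $e^{R_0+\gamma nt_*-R+1}=e^{-2}\varepsilon$. If $x^L=\tilde x$ and $t_0=t_R<t_*$, then $x^L$ does reach this energy. Hence, with probability at least $1-e^{-2}\varepsilon-O(\delta_0)\ge1-\varepsilon/2$, we have $t_0=t_*$ and $|x-x^L|\le6\delta_0\le\varepsilon$ on $[0,t_*]$.\eop

\emph{Return to the explicit coupling.}---A uniform initial phase makes the fixed coupling (\ref{eq:h}) act as the random medium.

\begin{lemma}\label{le:3}
Let $H_S(x_0)\le\Lambda$ and let $\theta_0$ be uniform. Suppose that either $\ln I_0$ or $E$ is prescribed and is at least $\Lambda^C$. Then the laws of $(x(t))_{t\le\Lambda}$ for the explicit coupling and for the random medium differ by at most $e^{-\Lambda}$ in total variation.
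\end{lemma}

\pf Since $|\nabla_qh|\le1/\eta$, we have $H_S\le(\sqrt\Lambda+\Lambda/\eta)^2\le\eta^{-3}$ up to time $\Lambda$. So $I$ stays in a deterministic interval $[I_-,I_+]$ with $\ln(I_+/I_-)\le3\eta^{-3}$. At most $20\Lambda/\eta+2\le M$ scatterers are met, and $\theta$ advances by at most $2\Lambda/I_-$.

The levels whose windows meet this interval are consecutive and fewer than $2^r$. Each has $2^k\le2I_+/\eta$. At any of these levels the advance of $\theta$ is therefore at most $(4\Lambda/\eta)\exp(3\eta^{-3})<2^r-2$ cells. Consequently, distinct scatterers met within one arc have distinct addresses.

For $C$ large, all these levels are at least $k_0$, and $2\Lambda/I_-$ is at most a fraction $e^{-\Lambda}$ of an arc. Discard the phases that lie this close to the right end of their arc. For the remaining phases, condition on the half circle containing $\theta_0$ and on the position of $\theta_0$ within its arc. The arc's polynomial is then uniformly distributed. Shifts by whole arcs within a half circle preserve the pattern of cells and their addresses, because $k\ge k_0$. So the address of each scatterer met is determined by the amplitudes of the preceding ones.

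By Lagrange interpolation, the value of the polynomial at a new address is uniform, given its values at fewer than $M$ other addresses. The successive amplitudes are thus independent uniform letters, as in the random medium.\eop

Theorem~\ref{th:1} follows from Proposition~\ref{pr:1} and Lemma~\ref{le:3}, since $e^{-\Lambda}\le\varepsilon/2$.

\medskip\noindent\emph{Proof of Theorem~\ref{th:2}.} The energy shell is parametrized by $(x,\theta)$, and
\[
\mu_E\propto\frac{I}{1+h'}\,dx\,d\theta\propto\frac{e^{-h}}{1+h'}\,\mu_G(dx)\,d\theta .
\]
Hence $\mu_E\le2\,\mu_G(dx)\,d\theta$. Put $J=\lceil2K/\delta^2\rceil$ and $\tau_1=[1+\tau_L(R_0,\delta)]/\delta$. Then $J\le3K/\delta^2\le e^{3K}$ and $J\tau_1\le\delta\tau$.

Divide $[0,J\tau_1]$ into $J$ blocks of length $\tau_1$. Markov's inequality gives $\mu_G(H_S>R_0)\le e^{-4K}$. By the invariance of $\mu_E$, the points for which some block begins with $H_S>R_0$ have measure at most $2Je^{-4K}\le2e^{-K}$.

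Now consider the random medium. Let $A_l$ be the average of $\varphi-\langle\varphi\rangle$ over block $l$ if that block begins with $H_S\le R_0$, and let $A_l=0$ otherwise. Condition on the past at the beginning of the block, including the amplitudes of all scatterers entered so far. The scatterers still to be entered are fresh, so Proposition~\ref{pr:1} applies with $t_*=\tau_1$ and $\varepsilon=\delta$.

It follows that the conditional mean of $A_l$ is within $3\delta$ of the corresponding Langevin mean. The latter has modulus at most $2\tau_L/\tau_1+\delta\le3\delta$. Each $A_l$ lies in a fixed interval of length two, so the Azuma--Hoeffding inequality gives
\[
\Prob\Big(\Big|\frac1J\sum_lA_l\Big|>7\delta\Big)\le2e^{-J\delta^2/2}\le2e^{-K}.
\]
By Lemma~\ref{le:3}, the same event has probability at most $3e^{-K}$ for the explicit coupling, for each $x_0$ with $H_S(x_0)\le R_0$ and uniform $\theta_0$.

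Let $\mathcal B$ be the set of points of the shell whose average of $\varphi$ over $[0,J\tau_1]$ differs from $\langle\varphi\rangle$ by more than $7\delta$. We have shown that $\mu_E(\mathcal B)\le2e^{-K}+2\cdot3e^{-K}=8e^{-K}$.

Apply the maximal ergodic inequality to the time-$J\tau_1$ map, which preserves $\mu_E$. Outside a set of measure $\mu_E(\mathcal B)/\delta$, at most a fraction $\delta$ of the first $N$ points of an orbit lie in $\mathcal B$, for every $N$. For such an orbit and $t\ge\tau$, split $[0,t]$ into intervals of length $J\tau_1$ and a remainder of length at most $\delta t$. The intervals that begin outside $\mathcal B$ contribute at most $7\delta$ to the deviation in Eq.~(\ref{eq:main}). Those that begin in $\mathcal B$ contribute at most $2\delta$, and so does the remainder.\eop

\emph{Couplings that do not involve the momentum.}---We return to the objection of Refs.~\cite{Melendez,Comment}. Those estimates concern particular setups. Liouville's theorem turns them into a general bound.

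\begin{theorem}\label{th:3}
Let $H=H_S(x)+|P|^2/2+\Phi(x,X)$ with $X,P\in\mathbb R^d$, where $\Phi\ge-d\,\max\{0,\ln(D/|X|)\}$ for some $D>0$. Assume that the flow is defined almost everywhere and preserves volume, with $X(t)$ absolutely continuous and $\dot X=P$. Let the initial density be at most $\varrho$ and supported in $\{H\le E,\ |X|\le D\}$, with $E>0$. Then for every set $A$ of system states, of volume $|A|$,
\begin{equation}
\Prob(x(t)\in A)\le\varrho\,|A|\,c_d^2\,\big(D+t\sqrt{2E}\big)^d\,[2(E+d)]^{d/2},
\label{eq:slow}
\end{equation}
where $c_d$ is the volume of the unit ball in $\mathbb R^d$.
\end{theorem}

\pf Where $|X|\ge D$, the speed is at most $\sqrt{2E}$. Hence $|X(t)|\le D_t=D+t\sqrt{2E}$. Writing $|X|^d=D_t^de^{-s}$, we have $|P|^2\le2(E+s)$. The bath states accessible at time $t$ therefore fill a volume at most
\[
c_d^2D_t^d\int_0^\infty[2(E+s)]^{d/2}e^{-s}ds\le c_d^2D_t^d\,[2(E+d)]^{d/2}.
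\]
The last step uses the Cauchy--Schwarz and Minkowski inequalities and $(d!)^{1/d}\le d$. The density is still at most $\varrho$ at time $t$.\eop

Compressing the system's phase volume by a factor $e^{-\Delta S}$ thus requires $D+t\sqrt{2E}$ to be of order $e^{\Delta S/d}$, up to a factor set by the energy and the initial bath volume.

For a direct comparison, take $U=|q|^2/2$ with $n$ large. Distribute the system uniformly on $\{H_S\le4n\}$, and the logarithmic oscillator independently and uniformly on $\{I\le I_*\}$. The set $A=\{H_S\le2n\}$ carries almost all the Gibbs weight, and its volume is $2^{-n}$ times the initial one. For any coupling $h(x,X)$ with $|h|\le1$, a shift of the energy zero allows us to apply Theorem~\ref{th:3} with $d=1$, $D=I_*/\sqrt{2\pi}$ and $E=4n+2$. This gives
\[
\Prob(x(t)\in A)\le C\,2^{-n}\big(\sqrt n+nt/I_*\big).
\]
Cooling then takes at least of order $2^n/n$ times the longest initial period $I_*$. Now use the coupling (\ref{eq:h}), with $\gamma=2$, $\Lambda=Cn$ and $\ln I_*$ a large enough power of $n$. By Theorem~\ref{th:1} and the above bound on $\tau_L$, the same ensemble lies in $A$ with probability at least $3/4$ at a time of order $\ln n$.

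Our construction has clear limitations. The polynomial exponents are large, and we do not claim a competitive algorithm or a laboratory design. The noise is drawn from polynomially many binary digits of $\theta_0$. The variables $q$, $p$, $\ln I$ and the local phase $2^k\theta$ change at polynomially bounded rates, but $X$ is exponentially large and moves exponentially fast. This is how Eq.~(\ref{eq:slow}) is evaded. Theorem~\ref{th:2} bounds the measure of the points with wrong averages and does not assert that the flow is ergodic. Heat conduction between several oscillators is not treated here.

In summary, the exponentially long period of the logarithmic oscillator does not limit its speed as a thermostat. With a weak coupling matched to that period, one Hamiltonian degree of freedom provides Langevin friction and noise, and it yields Gibbs averages for a many-body system without an ergodic hypothesis.

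\end{document}
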